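\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title{Symmetrical Multilevel Diversity Coding\\ and Water-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In symmetrical multilevel diversity coding (SMDC), independent sources are stored on several encoders so that any $\alpha$ encoder outputs determine the first $\alpha$ sources. Yeung and Zhang (1999) proved that encoding the sources separately, known as superposition coding, achieves every admissible rate tuple. Jiang, Marukala, and Liu (2014) proved the same in the presence of an all-access encoder (SMDC-A) or of a secrecy constraint (S-SMDC). These proofs, and the later simplification of the classical case by Guo and Yeung (2020), go through the supporting hyperplanes of the rate region and a family of weighted subset entropy inequalities. This paper gives a short direct proof of all three results. In the first part, the rates of an arbitrary code are divided among the sources by water-filling, and the chain rule for entropy shows that the procedure never runs out of rate. In the second part, SMDC-A and S-SMDC are obtained together by conditioning on one fixed set of encoder outputs. No linear program is needed.
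\end{abstract}

\section{Introduction}

Symmetrical multilevel diversity coding (SMDC) is a model of distributed storage that originates in the work of Roche \cite{Roc} and Yeung \cite{Yeu}. Independent sources $S_1,\ldots,S_L$, listed in decreasing order of importance, are described by $L$ encoders whose rates may differ. A decoder that receives any $\alpha$ of the descriptions must recover $S_1,\ldots,S_\alpha$. The simplest scheme, \emph{superposition coding}, divides the rate of each encoder among the sources and protects each source by its own erasure code.

Roche, Yeung, and Hau \cite{RYH} showed, using Han's inequality \cite{Han}, that this scheme minimizes the sum rate. Yeung and Zhang \cite{YZ} showed that it achieves the \emph{entire} admissible rate region. Jiang, Marukala, and Liu \cite{JML} extended the latter result to two further models. In SMDC-A, one additional encoder is always available to the decoder \cite[Th.~7]{JML}. In S-SMDC, any $N$ encoder outputs must reveal nothing about the sources, and any $N+\alpha$ must determine the first $\alpha$ of them \cite[Th.~9]{JML}. The result on S-SMDC settled a conjecture of Balasubramanian \emph{et al.} \cite{BLLLM}.

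This paper gives one elementary proof of the coding theorems for SMDC, SMDC-A, and S-SMDC. It has two parts.
\begin{itemize}
\item Section~\ref{sec:split} shows how to \emph{construct} the division of rates that superposition coding requires. The sources are served in order, and each draws as evenly as possible on the rates that remain. A single lemma shows that what remains always covers the entropy of the encoder outputs given the sources already served.
\item Section~\ref{sec:ext} proves the main result, Theorem~\ref{thm:main}, for a model that has both an all-access encoder and an eavesdropper. The only further step is to condition on the all-access encoder and on the $N$ other encoders of \emph{largest} rate.
\end{itemize}
The proof uses the basic properties of entropy, Fano's inequality, and the lossless source coding theorem \cite{CT}. It uses no result from the literature on SMDC.

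\section{SMDC via Rate Splitting}\label{sec:split}

Throughout, random variables take finitely many values and logarithms are to base $2$. As in \cite{JML}, $\Omega_L:=\{1,\ldots,L\}$, with $\Omega_0:=\emptyset$, and $\Omega_L^{(\alpha)}$ is the family of $\alpha$-element subsets of $\Omega_L$. We write $X_U:=(X_l: l\in U)$ and, for a real vector $\rho$, $\rho(U):=\sum_{l\in U}\rho_l$.

\subsection{Known Proofs and Related Ideas}

The converse of \cite{YZ} fixes a weight vector $\lambda$ and bounds $\sum_l\lambda_lR_l$ from below. At each level $\alpha$, the bound is governed by a linear program that packs $\alpha$-element subsets fractionally into $\lambda$. The hard step is to find optimal packings $c$ at consecutive levels such that
\begin{equation}\label{eq:YZ}
\sum_{V\in\Omega_L^{(\alpha-1)}}c(V)H(X_V)\ \geq\ \sum_{U\in\Omega_L^{(\alpha)}}c(U)H(X_U).
\end{equation}
The authors of \cite{JML} recast this step by means of the fractional covers of Madiman and Tetali \cite{MT}, while still drawing on the analysis of the linear programs in \cite{YZ}. They then derive a conditional form of \eqref{eq:YZ} for S-SMDC, and analyze a second family of hyperplanes for SMDC-A. The simplest earlier route to the classical case that we know of is due to Guo and Yeung \cite{GY}. They solve the linear program in closed form, identify a finite set of weight vectors that describes the region, and prove a weaker form of \eqref{eq:YZ} that suffices for those vectors.

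Our argument has no weight vectors and no packings, but several of its ingredients have precedents. Peeling off one source per level goes back to \cite{RYH}, and conditioning on the eavesdropper's observation to \cite{BLLLM}. A greedy allocation that is as uniform as possible was used by Tekin, Vyetrenko, Ho, and Yao \cite{TVHY} for a different erasure problem, with nested receivers. The chain-rule comparison \eqref{eq:chain} below is the usual device for proving inequalities of Han and Shearer type; see \cite{MT}. Finally, the set $D$ below plays a role analogous to that of the heavily weighted encoders, which belong to every subset of an optimal packing in \cite{YZ,GY}.

\subsection{A Water-Filling Lemma}

Suppose that any $\alpha$ encoders have enough rate to cover both a demand $h$ and their own joint entropy. The lemma says that $h$ can be paid so that the remaining rates cover the joint entropy of any $\alpha$ \emph{or more} encoders.

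\begin{lemma}[Water-filling]\label{lem:wf}
Let $X_1,\ldots,X_J,Y$ be jointly distributed, and let $\alpha\in\Omega_J$ and $h\geq0$. Suppose that $0\leq\rho_1\leq\cdots\leq\rho_J$ satisfy
\begin{equation}\label{eq:hyp}
\rho(U)\geq h+H(X_U|Y),\qquad\forall U\in\Omega_J^{(\alpha)}.
\end{equation}
Then there is a level $t\geq0$ such that $b_l:=\min(\rho_l,t)$ and $\rho'_l:=\rho_l-b_l$ satisfy $b(\Omega_\alpha)=h$ and
\begin{equation}\label{eq:concl}
\rho'(V)\geq H(X_V|Y),\qquad\forall V\subseteq\Omega_J\ \mbox{with}\ |V|\geq\alpha.
\end{equation}
\end{lemma}

\begin{proof}
As $t$ goes from $0$ to $\rho_\alpha$, the sum $b(\Omega_\alpha)$ goes continuously from $0$ to $\rho(\Omega_\alpha)\geq h$. Choose $t\in[0,\rho_\alpha]$ with $b(\Omega_\alpha)=h$, and let
\[
D:=\{l:\rho_l<t\}\subseteq\Omega_{\alpha-1}.
\]
Then $\rho'_l=0$ for $l\in D$, and $b_l=t$ for $l\notin D$. Hence every $\alpha$-element set $U\supseteq D$ has $b(U)=b(\Omega_\alpha)=h$, and \eqref{eq:hyp} gives
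\begin{equation}\label{eq:tight}
\rho'(U)\geq H(X_U|Y),\qquad\forall U\in\Omega_J^{(\alpha)}\ \mbox{with}\ U\supseteq D.
\end{equation}

Now let $|V|\geq\alpha$. Adding $D$ to $V$ does not change $\rho'(V)$ and cannot decrease $H(X_V|Y)$, so we may assume that $V\supseteq D$. For $l\in V$, let
\[
\sigma_l:=\rho'_l-H(X_l|X_{V\cap\Omega_{l-1}},Y).
\]
By the chain rule, and because conditioning reduces entropy,
\begin{equation}\label{eq:chain}
\sigma(U)\geq\rho'(U)-H(X_U|Y),\qquad\forall U\subseteq V,
\end{equation}
with equality for $U=V$. So it suffices to show that $\sigma(V)\geq0$.

Let $U$ consist of $D$ and the $\alpha-|D|\geq1$ elements of $V\setminus D$ with the \emph{smallest} values of $\sigma_l$. By \eqref{eq:tight} and \eqref{eq:chain}, $\sigma(U)\geq0$. Since $\sigma_l\leq0$ on $D$, some element of $U\setminus D$ has $\sigma_l\geq0$. By the choice of $U$, every element of $V\setminus U$ then has $\sigma_l\geq0$ as well. Therefore $\sigma(V)\geq\sigma(U)\geq0$.
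\end{proof}

\subsection{A Rate-Splitting Theorem}

The conclusion of the lemma at one level supplies its hypothesis at the next.

\begin{theorem}[Rate splitting]\label{thm:split}
Let $X_1,\ldots,X_J$, $T_1,\ldots,T_J$, and $Z$ be jointly distributed, and let $\rho_1\leq\cdots\leq\rho_J$ satisfy $\rho_l\geq H(X_l|Z)$ for all $l$. Put
\begin{equation}\label{eq:h}
h_\alpha:=\min_{U\in\Omega_J^{(\alpha)}}I(X_U;T_\alpha|Z,T_1,\ldots,T_{\alpha-1}),\qquad\alpha=1,\ldots,J.
\end{equation}
Then there are nonnegative vectors $b^{(1)},\ldots,b^{(J)}\in\mathbb{R}^J$, each nondecreasing in $l$, such that
\begin{equation}\label{eq:splitconcl}
\sum_{\alpha=1}^Jb_l^{(\alpha)}\leq\rho_l,\quad\forall l\in\Omega_J,\qquad\mbox{and}\qquad b^{(\alpha)}(\Omega_\alpha)=h_\alpha,\quad\forall\alpha\in\Omega_J.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_\alpha:=(Z,T_1,\ldots,T_\alpha)$, with $Y_0:=Z$. At the start of step $\alpha$ we have a nonnegative, nondecreasing vector $\rho^{(\alpha)}$ of remaining rates such that
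\begin{equation}\label{eq:inv}
\rho^{(\alpha)}(U)\geq H(X_U|Y_{\alpha-1}),\qquad\forall U\in\Omega_J^{(\alpha)}.
\end{equation}
For $\alpha=1$ this holds with $\rho^{(1)}:=\rho$. For each $U\in\Omega_J^{(\alpha)}$,
\[
H(X_U|Y_{\alpha-1})=I(X_U;T_\alpha|Y_{\alpha-1})+H(X_U|Y_\alpha)\geq h_\alpha+H(X_U|Y_\alpha),
\]
so Lemma~\ref{lem:wf} applies to $\rho^{(\alpha)}$ with $h=h_\alpha$ and $Y=Y_\alpha$. Call the resulting vectors $b^{(\alpha)}$ and $\rho^{(\alpha+1)}=\rho^{(\alpha)}-b^{(\alpha)}$. Both are nonnegative and nondecreasing, because $\min(x,t)$ and $x-\min(x,t)$ are so as functions of $x\geq0$. If $\alpha<J$, then \eqref{eq:concl} with $|V|=\alpha+1$ is \eqref{eq:inv} for the next step. After step $J$ we have $\rho-\sum_\alpha b^{(\alpha)}=\rho^{(J+1)}\geq0$.
\end{proof}

With $Z$ constant and $T_\alpha=S_\alpha^n$, Fano's inequality gives $h_\alpha\approx nH(S_\alpha)$, and \eqref{eq:splitconcl} is the converse for classical SMDC. We carry out this last step in the general model.

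\section{SMDC-A and S-SMDC}\label{sec:ext}

\subsection{Problem Statement}

Fix $0\leq N<L$ and let $J:=L-N$. There are $J$ independent discrete memoryless sources $S_1,\ldots,S_J$ with finite alphabets $\mathcal{S}_1,\ldots,\mathcal{S}_J$, and $L+1$ encoders numbered $0,\ldots,L$. Encoder $0$ is the \emph{all-access} encoder. The encoders share a key $K$, which is independent of the sources and is given to no one else. In a code of block length $n$, encoder $l$ outputs
\[
X_l=e_l(S_1^n,\ldots,S_J^n,K)\in\{1,\ldots,M_l\}.
\]
A nonnegative tuple $(R_0,\ldots,R_L)$ is \emph{admissible} if, for every $\epsilon>0$ and all sufficiently large $n$, some code meets the following requirements.
\begin{itemize}
\item (Rates) For $l=0,\ldots,L$,
\begin{equation}\label{eq:rate}
\log M_l\leq n(R_l+\epsilon).
\end{equation}
\item (Reconstruction) For every $U\subseteq\Omega_L$ with $|U|>N$, there is a decoder $d_U$ with
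\begin{equation}\label{eq:rec}
\Pr\{d_U(X_0,X_U)\neq(S_1^n,\ldots,S_{|U|-N}^n)\}\leq\epsilon.
\end{equation}
\item (Perfect secrecy) For every $A\subseteq\Omega_L$ with $|A|\leq N$,
\begin{equation}\label{eq:sec}
I(X_A;S_1^n,\ldots,S_J^n)=0.
\end{equation}
\end{itemize}
The set of admissible tuples is denoted by $\mathcal{R}$. SMDC-A is the case with $N=0$ and no key. S-SMDC is the case without encoder $0$, that is, with $M_0=1$ and $R_0=0$. Classical SMDC has both restrictions.

\subsection{Superposition Coding Rate Region}

A \emph{split} of $(R_0,\ldots,R_L)$ is an array of nonnegative numbers $r_l^{(\alpha)}$ such that
\begin{align}
\sum_{\alpha=1}^Jr_l^{(\alpha)}&\leq R_l,&&\forall l=0,\ldots,L,\label{eq:sup1}\\
r_0^{(\alpha)}+r^{(\alpha)}(U)&\geq H(S_\alpha),&&\forall\alpha\in\Omega_J\ \mbox{and}\ U\in\Omega_L^{(\alpha)}.\label{eq:sup2}
\end{align}
The superposition coding rate region $\mathcal{R}_{sup}$ is the set of tuples that have a split. Requiring equality in \eqref{eq:sup1} gives the same set, since any surplus can be added to $r_l^{(1)}$. Thus the case $N=0$ and the slice $R_0=0$ are exactly the superposition regions of \cite{JML} for SMDC-A and S-SMDC, respectively.

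\begin{prop}\label{prop:ach}
Every tuple in $\mathcal{R}_{sup}$ is achieved by encoding the sources separately. No key is needed if $N=0$, and encoder $0$ is not needed if $R_0=0$.
\end{prop}

This is the known direction (see \cite{YZ,BLLLM,JML}). A direct proof is given in Appendix~\ref{app:ach}.

\subsection{Optimality of Superposition Coding}

\begin{theorem}\label{thm:main}
For all $0\leq N<L$, we have $\mathcal{R}=\mathcal{R}_{sup}$. In particular, superposition coding achieves the entire admissible rate region of each of SMDC, SMDC-A, and S-SMDC.
\end{theorem}

\begin{proof}
A code for any of the three special cases is a code for the general model. By Proposition~\ref{prop:ach}, it therefore suffices to find a split of each tuple $(R_0,\ldots,R_L)\in\mathcal{R}$. Relabel the encoders so that $R_1\leq\cdots\leq R_L$. Fix $\epsilon\in(0,1)$ and a code of length $n\geq1/\epsilon$ that satisfies \eqref{eq:rate}--\eqref{eq:sec}. Let
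\[
A:=\{J+1,\ldots,L\},\qquad Z:=(X_0,X_A),\qquad T_\alpha:=S_\alpha^n,
\]
and write $T_{<\alpha}:=(T_1,\ldots,T_{\alpha-1})$. By \eqref{eq:rate}, Theorem~\ref{thm:split} applies to $X_1,\ldots,X_J$ with $\rho_l=n(R_l+\epsilon)$. From the resulting vectors $b^{(\alpha)}$, define
\begin{equation}\label{eq:def}
r_0^{(\alpha)}:=\frac1nI(Z;T_\alpha|T_{<\alpha})\qquad\mbox{and}\qquad r_l^{(\alpha)}:=\frac1n\,b^{(\alpha)}_{\min(l,J)},\quad l\in\Omega_L.
\end{equation}
We check that \eqref{eq:sup1} and \eqref{eq:sup2} hold up to errors that vanish with $\epsilon$.

For $l\in\Omega_L$, \eqref{eq:splitconcl} gives $\sum_\alpha r_l^{(\alpha)}\leq R_{\min(l,J)}+\epsilon\leq R_l+\epsilon$. For $l=0$, the chain rule, \eqref{eq:sec}, and \eqref{eq:rate} give
\begin{equation}\label{eq:zero}
n\sum_{\alpha=1}^Jr_0^{(\alpha)}=I(X_0,X_A;T_1,\ldots,T_J)\leq I(X_A;T_1,\ldots,T_J)+H(X_0)\leq n(R_0+\epsilon).
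\end{equation}

Next, fix $\alpha\in\Omega_J$ and $U\in\Omega_L^{(\alpha)}$, and let $W\in\Omega_J^{(\alpha)}$ attain the minimum in \eqref{eq:h}. Then
\begin{align}
n\bigl(r_0^{(\alpha)}+r^{(\alpha)}(U)\bigr)
&\geq nr_0^{(\alpha)}+h_\alpha\label{eq:a}\\
&=I(Z,X_W;T_\alpha|T_{<\alpha})\label{eq:b}\\
&\geq nH(S_\alpha)-H(T_\alpha|X_0,X_{A\cup W})\label{eq:c}\\
&\geq nH(S_\alpha)-n\epsilon(1+\log|\mathcal{S}_\alpha|).\label{eq:d}
\end{align}
Here \eqref{eq:a} holds because $r_l^{(\alpha)}$ is nondecreasing in $l\in\Omega_L$, so that $nr^{(\alpha)}(U)\geq b^{(\alpha)}(\Omega_\alpha)=h_\alpha$. Equality \eqref{eq:b} is the chain rule, and \eqref{eq:c} uses the independence of the sources. Finally, \eqref{eq:d} follows from \eqref{eq:rec} and Fano's inequality, since $|A\cup W|=N+\alpha$ and $n\epsilon\geq1$.

The arrays \eqref{eq:def} are nonnegative and bounded uniformly in $\epsilon$. They therefore converge along some sequence $\epsilon\rightarrow0$, and the limit is a split.
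\end{proof}

Secrecy was used only in \eqref{eq:zero}, and only for the $N$ encoders of largest rate. The same proof shows that the region does not grow if \eqref{eq:sec} is relaxed to $I(X_A;S_1^n,\ldots,S_J^n)\leq n\epsilon$.

\subsection{Rate Allocation at the All-Access Encoder}

By \cite[Th.~8]{JML}, the all-access encoder in SMDC-A may be filled greedily, beginning with the most important source. This too can be seen without hyperplanes, and it holds for every $N$.

\begin{coro}
Every admissible tuple has a split in which
\[
r_0^{(\alpha)}=\min\Bigl\{H(S_\alpha),\ \max\Bigl(0,\,R_0-\sum_{\beta<\alpha}H(S_\beta)\Bigr)\Bigr\},\qquad\forall\alpha\in\Omega_J.
\]
\end{coro}

\begin{proof}
Take a split given by Theorem~\ref{thm:main}. First lower each $r_0^{(\alpha)}$ to at most $H(S_\alpha)$. Then raise these numbers, within the same bounds, until their sum is $\min\{R_0,\sum_\alpha H(S_\alpha)\}$. The array is still a split.

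Let $\alpha$ be the first level with $d:=H(S_\alpha)-r_0^{(\alpha)}>0$, and let $\beta$ be the last level with $r_0^{(\beta)}>0$. If either does not exist, or if $\alpha\geq\beta$, we are done. Otherwise let $\theta:=\min(d,r_0^{(\beta)})$. At encoder $0$, move rate $\theta$ from level $\beta$ to level $\alpha$. At every other encoder, move the fraction $\theta/d$ of its level-$\alpha$ rate to level $\beta$.

Any $\alpha$ encoders in $\Omega_L$ had total level-$\alpha$ rate at least $d$. They therefore keep at least $d-\theta$ and pass at least $\theta$ to level $\beta$. Since every $\beta$-element set contains an $\alpha$-element set, \eqref{eq:sup2} is preserved at both levels. Each such exchange increases $\alpha$ or decreases $\beta$, and never does the opposite, so the process ends.
\end{proof}

\section{Concluding Remarks}

Earlier converses for SMDC show that an admissible rate tuple satisfies every linear inequality describing the superposition region. We have instead exhibited a split of the tuple. Water-filling suits this purpose because all encoders that are not exhausted pay the same amount, so every $\alpha$-element set containing the exhausted ones pays exactly the demand. The chain rule then takes care of all larger sets. The two extensions require only the choice of $Z$.

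The explicit descriptions of $\mathcal{R}_{sup}$ in \cite{JML,GY} and the subset entropy inequalities of \cite{YZ,JML} are of interest in their own right, and we have not rederived them. The same goes for the sum-rate bound of \cite{JML} under sliding-window reconstruction, which concerns a different decoding requirement. It would be interesting to know whether direct rate splitting helps in distributed multilevel diversity coding, where Xiao, Chen, Li, and Wang \cite{XCLW} followed the approach of \cite{YZ} to settle the cases of three encoders and of symmetric sources.

\appendix

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

We use polynomial ramp secret sharing \cite{Sha,BM} with shares of unequal size. Fix a split and $\eta>0$. Let $m:=\lceil\sqrt n\,\rceil$, and let $\mathbb{F}$ be the field with $2^m$ elements.

Consider one source $S_\alpha$. Write $r_l$ for $r_l^{(\alpha)}$ and, for this source only, label the encoders so that $r_1\leq\cdots\leq r_L$. Let
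\[
k_0:=\Bigl\lceil\frac{nr_0}{m}\Bigr\rceil,\qquad k_l:=\Bigl\lceil\frac{n(\min(r_l,r_\alpha)+\eta)}{m}\Bigr\rceil\quad(l\in\Omega_L),\qquad k:=k_1+\cdots+k_\alpha.
\]
By \eqref{eq:sup2}, $m(k_0+k)\geq n(H(S_\alpha)+\eta)$. So $S_\alpha^n$ can be compressed into $k_0+k$ symbols of $\mathbb{F}$ with error probability tending to zero \cite[Ch.~3]{CT}.

Encoder $0$ stores the first $k_0$ symbols. Form a polynomial of degree less than $Nk_\alpha+k$ whose $Nk_\alpha$ lowest coefficients are independent uniform key symbols and whose other coefficients are the remaining $k$ source symbols. Each encoder $l\in\Omega_L$ stores the values of this polynomial at $k_l$ points, with no point used twice. This needs $O(\sqrt n)$ points, which $\mathbb{F}$ has for large $n$.

Note that $k_1\leq\cdots\leq k_\alpha=\cdots=k_L$. Any $N+\alpha$ encoders in $\Omega_L$ thus hold at least $k+Nk_\alpha$ values, which determine the polynomial. Any $N$ or fewer hold at most $Nk_\alpha$ values. The map from the key symbols to these values is given by a Vandermonde matrix of full row rank, so the values are uniform whatever the source symbols are.

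Do this for every source, with independent keys. For $|A|\leq N$, the conditional distribution of $X_A$ given all the sources is then a fixed product of uniform distributions, which proves \eqref{eq:sec}. The union bound gives \eqref{eq:rec}. Encoder $l$ has rate at most $R_l+J(\eta+m/n)$, which gives \eqref{eq:rate} for small $\eta$ and large $n$. There are no key symbols if $N=0$, and $k_0=0$ for every source if $R_0=0$. \qed

\begin{thebibliography}{99}

\bibitem{Roc} J.~R. Roche, ``Distributed information storage,'' Ph.D. dissertation, Stanford University, 1992.

\bibitem{Yeu} R.~W. Yeung, ``Multilevel diversity coding with distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~2, 1995.

\bibitem{RYH} J.~R. Roche, R.~W. Yeung, and K.~P. Hau, ``Symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~3, 1997.

\bibitem{Han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, no.~2, 1978.

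\bibitem{YZ} R.~W. Yeung and Z.~Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\bibitem{JML} J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014. Theorem numbers refer to the preprint, arXiv:1111.0689.

\bibitem{BLLLM} A.~Balasubramanian, H.~D. Ly, S.~Li, T.~Liu, and S.~L. Miller, ``Secure symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013; arXiv:1201.1935.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{MT} M.~Madiman and P.~Tetali, ``Information inequalities for joint distributions, with interpretations and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.

\bibitem{GY} T.~Guo and R.~W. Yeung, ``The explicit coding rate region of symmetric multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020; arXiv:1801.02376.

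\bibitem{TVHY} \"O.~F. Tekin, S.~Vyetrenko, T.~Ho, and H.~Yao, ``Erasure correction for nested receivers,'' in \emph{Proc. 49th Allerton Conf. Commun., Control, Comput.}, 2011.

\bibitem{XCLW} Z.~Xiao, J.~Chen, Y.~Li, and J.~Wang, ``Distributed multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015; arXiv:1505.00026.

\bibitem{Sha} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, 1979.

\bibitem{BM} G.~R. Blakley and C.~Meadows, ``Security of ramp schemes,'' in \emph{Advances in Cryptology: CRYPTO '84}, LNCS 196. Springer, 1985.

\end{thebibliography}

\end{document}
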